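\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rG}{\rho_{\mathrm G}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Translation invariant quantum friction]{Translation invariant quantum friction: Gibbs states and large time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

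\begin{abstract}
A long-standing conjecture states that a confined quantum system cannot be thermalized by a Markovian friction which is completely positive and translation invariant. At positive temperature it was known only under a restrictive assumption on the Gibbs state, verified for the harmonic oscillator. We prove it for general Schr\"odinger operators: the only translation covariant channel which fixes a Gibbs state is the identity. We then determine the size of the defect for the quantum linear Boltzmann equation with $s$-wave scattering in a trap. All its solutions converge to a unique steady state, with rates that are uniform in Planck's constant, and the trace distance from this state to the Gibbs state is of exact order $\hbar^2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the master equation
\begin{equation}\label{master}
\partial_t\rho=L\rho:=-\frac{\I}{\hbar}[H,\rho]+D\rho,\qquad H=\frac12|p|^2+V(x),
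\end{equation}
for a quantum system on $L^2(\R^d)$, with $p=-\I\hbar\nabla$ and a confining potential $V$. The unknown $\rho$ is a \emph{state}, i.e.\ a non-negative operator of unit trace. The \emph{dissipator} $D$ describes the friction exerted by a homogeneous medium at inverse temperature $\beta$. Three properties are natural for such a model:
\begin{itemize}
\item[(a)] $D$ generates a semigroup of completely positive, trace preserving maps;
\item[(b)] this semigroup commutes with spatial translations;
\item[(c)] the \emph{Gibbs state} $\rG=\E^{-\beta H}/\tr\E^{-\beta H}$ is stationary, i.e.\ $D\rG=0$.
\end{itemize}
Their classical analogs all hold for the Kramers equation and for the linear Boltzmann equation, whatever the potential.

In 1976 Lindblad \cite{Lin} found that (a)--(c) are incompatible for the harmonic oscillator with Gaussian damping. It has since been conjectured that they are incompatible for every confined system, and master equations for quantum Brownian motion are commonly classified by the property which they give up, see \cite{KMT,ZBS} and, for recent work on the Gaussian case, \cite{Art}. The best result known to us is due to Zhdanov, Bondar, and Seideman \cite{ZBS}, who settle the case of zero temperature. At positive temperature they prove the conjecture under the assumption, among others, that the Wigner function of $\rG$ has a strictly positive Fourier transform in $x$. They verify this for quadratic $V$. The assumption can already fail for the quartic oscillator (see Remark \ref{remZBS}).

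The standard microscopic model with properties (a) and (b) is the \emph{quantum linear Boltzmann equation} (QLBE) of Vacchini and Hornberger \cite{Va,Ho,VH}, which describes a test particle in an ideal gas. For $V=0$ the momentum distribution obeys a closed classical equation, and a diffusive limit is proved in \cite{Cl}. In a trap this reduction is lost, and we know of no earlier result on the existence of a steady state. More is known for the diffusive approximation of the QLBE, the quantum Fokker-Planck equation. It relaxes exponentially for quadratic potentials \cite{SCDM} and their small perturbations \cite{AGGMMS}, and convergence without a rate holds for a larger class of perturbations \cite{AFN}.

We have two aims. The first is to prove the conjecture at positive temperature, in any dimension and with no structural assumption on $V$ or $D$. The second is to find out how close a trapped particle obeying the QLBE comes to thermal equilibrium, and how fast. In our units $\hbar$ is the ratio of the thermal wavelength to the size of the trap. It is usually very small, so we ask for rates which do not depend on it.

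For the first aim, note that a dissipator with properties (b) and (c) also annihilates all translates of $\rG$, as is used in \cite{ZBS}. Petz's sufficiency theorem \cite{Pe} turns this family of invariant states into a family of conserved observables. Among them are the increments $p(t)-p(0)$ of the momentum along the Hamiltonian flow. In a confined system $p(t)$ has time average zero. Hence $p$ itself is conserved, and there is no friction.

For the second aim, we work in trace class spaces with polynomial weights. The main difficulty is that an arbitrary state does not follow the classical dynamics in trace norm. We show that a collision acts as a position measurement with resolution $\hbar$. As a consequence, \emph{two} collisions in quick succession turn any state of bounded energy into an approximate mixture of coherent states with a regular density. This gives a Doeblin type condition which is uniform in $\hbar$.

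Several ingredients have predecessors. Covariance was combined with the structure of invariant families of states in the finite-dimensional no-broadcasting theorems of \cite{LM,MS}. Obstructions to thermalization by dissipators acting on a subsystem are given in \cite{CHL,Ag}. For the classical linear Boltzmann equation, Ca\~nizo, Cao, Evans, and Yolda\c{s} \cite{CCEY} apply Harris's theorem, using a lower bound from repeated collisions and an energy corrected by a mixed term in position and momentum. We follow the same scheme and find the same growth condition for exponential decay. Extracting a regularizing term from the Dyson series is a technique of \cite{GMM}, and the use of slowly growing moment bounds goes back to \cite{TV}. As in \cite{AGGMMS}, we compare two states by inverting the generator on the zero-mass subspace of a polynomially weighted space. Classical limits of diffusive Lindblad equations on long but finite time intervals are studied in \cite{HRR,GZ,Li}.

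Section \ref{sset} contains our assumptions and the three main theorems. In Section \ref{sbasic} we construct the QLBE semigroup and estimate its moments. The Doeblin type condition is proved in Section \ref{sfixed} for $\hbar$ bounded below, and in Section \ref{ssmall} for small $\hbar$. The theorems are proved in Section \ref{sproof}; the proof of Theorem \ref{th1} can be read on its own. The symbol computations are collected in Appendix \ref{sapp}.

\section{Setting of the problem and main results}\label{sset}

\subsection{Basic definitions}
We write $\|\cdot\|_1$ for the trace norm, $\jb{x}=(1+|x|^2)^{1/2}$, and $T_y=\E^{-\I y\cdot p/\hbar}$ for the translation by $y$. A state is \emph{faithful} if its kernel is trivial.

\begin{definition}
A \emph{channel} is a completely positive, trace preserving linear map $\Phi$ on the trace class operators. Its dual is denoted by $\Phi^*$. It is \emph{covariant along} $e\in\R^d$ if $\Phi(T_y\rho T_y^*)=T_y\Phi(\rho)T_y^*$ for all $\rho$ and all $y\in\R e$.
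\end{definition}

For our first theorem we fix $\beta,\hbar>0$ and assume only:
\begin{itemize}
\item[(H1)] $V\in L^2_{\rm loc}(\R^d;\R)$, the negative part of $V$ is form bounded by $|p|^2/2$ with relative bound less than one, and $\tr\E^{-\beta H}<\infty$.
\end{itemize}
Here $H$ is the form sum. Its domain contains $C_0^\infty$, and its form domain is continuously and densely embedded in $H^1(\R^d)$. Trapped systems of $N$ particles in $\R^3$ with Coulomb interactions are included, since different masses can be absorbed into the coordinates.

For the QLBE we take $d=3$, $\beta=1$, and $\hbar\in(0,1]$. We fix the mass $m>0$ of the gas particles and a constant $\gamma>0$, proportional to the gas density and to the cross section. For a constant scattering amplitude the dissipator reads (cf.\ \cite[\S2.3]{VH})
\begin{equation}\label{qlbe}
D\rho=G\rho-\frac12\big(\nu(p)\rho+\rho\,\nu(p)\big),\qquad G\rho=\int_{\R^3}A_q\rho A_q^*\,\D q,
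\end{equation}
where $A_q=\E^{\I q\cdot x/\hbar}\ell(p,q)$, $\nu(\xi)=\int\ell(\xi,q)^2\,\D q$, and
\begin{equation}\label{ell}
\ell(\xi,q)=\sqrt{\frac{\gamma}{|q|}}\,\E^{-\zeta^2/4},\qquad
\zeta=a|q|+b\,\xi\cdot\hat q,\qquad a=\frac{1+m}{2\sqrt m},\quad b=\sqrt m,
\end{equation}
with $\hat q=q/|q|$. The function $\ell^2$ is the classical rate at which a hard sphere of momentum $\xi$ receives the momentum $q$. On the trap we assume, for some $k>1$:
\begin{itemize}
\item[(H2)] $0\le V\in C^\infty(\R^3)$, $|\partial^\alpha V|\le C_\alpha\jb{x}^{k-|\alpha|}$ for all $\alpha$, and $x\cdot\nabla V\ge c|x|^k-C$.
\end{itemize}
No convexity or smallness is required. We set $\Lambda=1+H$ and denote by $S_t$ the semigroup solving \eqref{master}, \eqref{qlbe}, see \eqref{dyson}. Throughout, $c$ and $C$ are positive constants independent of $\hbar\in(0,1]$.

\subsection{Main results}

\begin{theorem}\label{th1}
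Assume {\rm(H1)}, and let $\Phi$ be a channel with $\Phi\rG=\rG$.
\begin{itemize}
\item[(i)] If $\Phi$ is covariant along $e$, then $\Phi^*f(e\cdot p)=f(e\cdot p)$ for all bounded Borel functions $f$.
\item[(ii)] If $\Phi$ is covariant along every $e\in\R^d$, then $\Phi$ is the identity.
\end{itemize}
In particular, {\rm(a)--(c)} imply $D=0$.
\end{theorem}

\begin{remark}\label{remZBS}
The positivity assumption of \cite{ZBS} forces the position density of $\rG$ to be a positive definite function. For $V=|x|^4$ and small $\hbar$ this is false, since the density tends in $L^1$ to a multiple of $\E^{-\beta|x|^4}$, whose Fourier transform changes sign.

For $N$ particles, homogeneity of the medium only gives covariance under joint translations. By (i), this already excludes any friction on the total momentum. One cannot conclude $\Phi=\mathrm{id}$ in that case: in a harmonic trap the center of mass separates, and $\Phi$ may act on the relative coordinates.
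\end{remark}

So the QLBE cannot thermalize exactly. It does, however, relax.

\begin{theorem}\label{th2}
Assume {\rm(H2)}. Then $S_t$ preserves the trace and has a unique stationary state $\rho_\infty$. This state is faithful, $\tr(\Lambda^n\rho_\infty)\le C_n$ for all $n$, and $\|S_t\rho-\rho_\infty\|_1\to0$ for every state $\rho$. Moreover, with constants independent of $\hbar$, $\rho$, and $t\ge0$:
\begin{itemize}
\item[(i)] For every integer $n\ge5$,
$$\|S_t\rho-\rho_\infty\|_1\le C_n(1+t)^{-(n-4)/8}\,\tr(\Lambda^n\rho)^{1/2}.$$
\item[(ii)] If $k\ge3$, there is $\kappa>0$ such that $\|S_t\rho-\rho_\infty\|_1\le C\E^{-\kappa t}\tr(\Lambda\rho)$. If $k>3$, then $\|S_t\rho-\rho_\infty\|_1\le C\E^{-\kappa t}$ for all states.
\end{itemize}
The threshold $k=3$ is sharp:
\begin{itemize}
\item[(iii)] If $k<3$, no bound of the form $C\E^{-\kappa t}\tr(\Lambda^n\rho)$ holds, even for fixed $\hbar$.
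\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
Assume {\rm(H2)}. Then, for all $\hbar\in(0,1]$,
$$c\,\hbar^2\le\|\rho_\infty-\rG\|_1\le C\,\hbar^2.$$
\end{theorem}

\begin{remark}
In a quartic double well, for instance, every state is within $C(\E^{-\kappa t}+\hbar^2)$ of the Gibbs state at time $t$. For the harmonic trap we obtain decay faster than any power if all moments of $\rho$ are finite. We do not decide whether it is exponential for exponentially localized data. Our constants are not explicit, and the exponent in (i) has not been optimized.
\end{remark}

\section{Basic properties of the semigroup}\label{sbasic}

In Sections \ref{sbasic}--\ref{ssmall} we assume (H2).

\subsection{Functional framework}
Let $\Op$ be the semiclassical Weyl quantization and $\Sch$ the Schwartz space. The symbol of $\Lambda$ is $h=1+|\xi|^2/2+V$, which is comparable to $\jb\xi^2+\jb x^k$. For a weight $M$ built from $\jb x$ and $\jb\xi$ by sums, products, and powers, we write $u\in S(M)$ if
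$$|\partial_x^\alpha\partial_\xi^{\alpha'} u|\le C_{\alpha\alpha'}\,M\jb x^{-|\alpha|}\jb\xi^{-|\alpha'|}\quad\text{for all }\alpha,\alpha',$$
uniformly in $\hbar$. We use the Weyl calculus in these classes and for symbols with bounded derivatives, see \cite[\S\S18.5--18.6]{Hor} and \cite{DS}. Symbols with bounded derivatives give bounded operators. In the classes $S(M)$, each order in the expansion of a product gains a factor $\hbar\jb x^{-1}\jb\xi^{-1}$. Constructing an approximate square root therefore gives G\aa rding's inequality: for real $u\in S(M)$,
\begin{equation}\label{garding}
u\ge cM\text{ outside a fixed compact set}\quad\Longrightarrow\quad\Op(u)\ge-C.
\end{equation}
Inequalities between unbounded operators, and the duals $L^*$, $D^*$, $G^*$, are understood as quadratic forms on $\Sch$. Note that $L^*1=0$.

From \eqref{ell} we get
$$\ell(\xi+\hbar\eta/2,q)\,\ell(\xi-\hbar\eta/2,q)=\ell(\xi,q)^2\,\E^{-b^2\hbar^2(\eta\cdot\hat q)^2/8}.$$
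Hence, with a standard normal random variable $\mathsf N$,
\begin{equation}\label{jump}
A_q^*\Op(u)A_q=\Op\Big(\ell(\xi,q)^2\,\mathbb E\,u\big(x+\tfrac12\hbar b\mathsf N\hat q,\,\xi+q\big)\Big).
\end{equation}
This allows us to compare $D^*$ with the classical collision operator
$$Qu(x,\xi)=\int\ell(\xi,q)^2\big(u(x,\xi+q)-u(x,\xi)\big)\,\D q.$$

\begin{lemma}\label{lemsymb}
We have $\int q^\alpha\ell^2\,\D q\in S(\jb\xi^{1+|\alpha|})$; in particular $\nu\in S(\jb\xi)$. If $u=v(x)\xi^\alpha$ with $v$ in a bounded subset of $S(\jb x^j)$, then
$$D^*\Op(u)=\Op(Qu+\hbar^2r),$$
with $r$ in a bounded subset of $S(\jb x^{j-2}\jb\xi^{1+|\alpha|})$. If $v$ is constant, then $r=0$.
\end{lemma}

\begin{proposition}\label{proplyap}
For every integer $n\ge1$ there is a symmetric differential operator $W_n$ with
$$c_n\Lambda^n\le W_n\le C_n\Lambda^n,\qquad L^*W_n\le C_n-c_n\Lambda^{n-1}.$$
Moreover, $L^*W_1\le C-c\jb p^3-c\Lambda^\theta$, where $\theta=0$ if $k<3$, $\theta=1$ if $k=3$, and $\theta>1$ if $k>3$.
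\end{proposition}

Both statements are proved in Appendix \ref{sapp}.

\subsection{Construction and moment bounds}
Since $\nu(p)$ is infinitesimally $H$-bounded, $K=-\I H/\hbar-\nu(p)/2$ generates a contraction semigroup $U_t$. By ellipticity, $\Sch$ is the intersection of the domains of the powers of $K$. Thus $\Sch$ is an invariant core, on which $t\mapsto U_t\psi$ is smooth. We put $\U_t\rho=U_t\rho U_t^*$.

For $\rho=\pr\psi$ we define $S_t\rho=\sum_{j\ge0}\rho_j(t)$ by the Dyson series
\begin{equation}\label{dyson}
\begin{aligned}
\rho_j(t)&=\int_{0<t_1<\dots<t_j<t}\int_{\R^{3j}}\pr{\psi_j}\,\D q_1\cdots\D q_j\,\D t_1\cdots\D t_j,\\
\psi_j&=U_{t-t_j}A_{q_j}\cdots U_{t_2-t_1}A_{q_1}U_{t_1}\psi.
\end{aligned}
\end{equation}
This is the minimal semigroup of Davies \cite{Da}. It is strongly continuous, completely positive, and does not increase the trace. Its generator acts as $L$ on $\pr\psi$ for $\psi\in\Sch$.

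\begin{lemma}\label{lemdynkin}
Let $W,Y_+,Y_-$ be non-negative continuous operators on $\Sch$ with $L^*W\le Y_+-Y_-$. Then, for $\rho=\pr\psi$ with $\psi\in\Sch$,
$$\tr(WS_t\rho)+\int_0^t\tr(Y_-S_s\rho)\,\D s\le\tr(W\rho)+\int_0^t\tr(Y_+S_s\rho)\,\D s.$$
\end{lemma}

\begin{proof}
We may assume that the right hand side is finite. For $\varphi\in\Sch$, the derivative of $\jb{U_t\varphi,WU_t\varphi}$ is the expectation of $L^*W-G^*W$ in $U_t\varphi$. Applying this after the last jump in \eqref{dyson} gives
$$\tr(W\rho_j(t))+\int_0^t\tr\big((G^*W+Y_-)\rho_j\big)\,\D s\le\int_0^t\tr\big((G^*W)\rho_{j-1}\big)\,\D s+\int_0^t\tr(Y_+\rho_j)\,\D s.$$
For $j=0$ the first term on the right is replaced by $\tr(W\rho)$. By induction all terms are finite, and the sum over $j$ telescopes.
\end{proof}

\begin{proposition}\label{propmom}
$S_t$ preserves the trace, and every state satisfies
\begin{equation}\label{mom}
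\tr(\Lambda^nS_t\rho)+\int_0^t\tr(\Lambda^{n-1}S_s\rho)\,\D s\le C_n\big(\tr(\Lambda^n\rho)+t\big).
\end{equation}
If $k\ge3$, then $\tr(\Lambda S_t\rho)\le C(\E^{-ct}\tr(\Lambda\rho)+1)$. If $k>3$, then $\tr(\Lambda S_1\rho)\le C$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemdynkin} to $W_n$. The resulting inequality extends to all states by spectral truncation with respect to $\Lambda$ and lower semicontinuity. This proves \eqref{mom}. The computation in Lemma \ref{lemdynkin} with $W=1$ gives
$$\sum_{j\le N}\tr\rho_j(t)=1-\int_0^t\tr(\nu(p)\rho_N)\,\D s.$$
The last integrals are summable in $N$ by \eqref{mom}, so the trace is preserved.

Let $k\ge3$ and $\tr(\Lambda\rho)<\infty$. By the semigroup property and Jensen's inequality, $E(t)=\tr(W_1S_t\rho)$ satisfies
$$E(t)+c\int_s^tE(r)^\theta\,\D r\le E(s)+C(t-s),\qquad 0\le s\le t.$$
Gronwall's lemma gives the exponential bound. If $\theta>1$, the finite function $I(s)=\int_s^1E^\theta$ satisfies $-I'\ge(cI-C)_+^\theta$ on $(0,1)$. Hence $I(1/2)\le C$, since otherwise $I$ would blow up backwards before reaching $s=0$. So $E(s)\le C$ for some $s\in[1/2,1]$, and $E(1)\le C$. Lower semicontinuity extends this bound to all states.
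\end{proof}

Since $\U_t\rho\le S_t\rho$, we also have, for states $\rho$ and $0\le t\le1$,
\begin{equation}\label{survive}
\tr(\Lambda\,\U_t\rho)\le C\tr(\Lambda\rho),\qquad\tr\U_t\rho\ge1-Ct\tr(\Lambda\rho).
\end{equation}

\section{Study of the semigroup for $\hbar$ bounded below}\label{sfixed}

In this section we use the momentum representation. There $(A_q\psi)(\xi)=\ell(\xi-q,q)\psi(\xi-q)$ does not depend on $\hbar$.

\begin{lemma}\label{lemfaith}
If $\rho$ is a state, $t>0$, and $\U_t\rho\ne0$, then $S_t\rho$ is faithful.
\end{lemma}

\begin{proof}
We may assume $\rho=\pr\psi$. Let $\mathcal E$ be the smallest closed subspace which contains $U_t\psi$ and is invariant under all $A_q$. The vectors in \eqref{dyson} are continuous in the $t_i$ and in $q_i\neq0$. Letting all $t_i\to t$, we see that $\ker S_t\rho\perp\mathcal E$. It remains to show $\mathcal E=L^2$.

Letting $q\to0$ along a unit vector $e$, we find that $\mathcal E$ is invariant under the self-adjoint operator $\E^{-b^2(\xi\cdot e)^2/4}$. These functions determine $\xi$ up to its sign. So $\mathcal E$ is invariant under all bounded even functions of $\xi$.

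Pick $\xi_0\ne0$ in the support of $U_t\psi$, and restrict this vector to the balls of radius $|\xi_0|/2$ around $\pm\xi_0$. The operator $A_{\xi_0}$ moves their centers to $2\xi_0$ and $0$, and a radial cutoff removes the second ball. We obtain $0\ne\psi'\in\mathcal E$, supported in a ball on which even functions are arbitrary. Hence $\mathcal E\supset L^2(N)$ for $N=\{\psi'\ne0\}$. Since $\ell>0$, also $\mathcal E\supset L^2(N+q)$ for all $q$, and so $\mathcal E=L^2$.
\end{proof}

\begin{lemma}\label{lemlarge}
For all $E$ and $\hbar_0>0$ there is $\alpha>0$ such that $\|S_1(\rho-\rho')\|_1\le2(1-\alpha)$ for all $\hbar\in[\hbar_0,1]$ and all states with $\tr(\Lambda\rho),\tr(\Lambda\rho')\le E$.
\end{lemma}

\begin{proof}
The forms $\Lambda$ are uniformly equivalent for $\hbar\in[\hbar_0,1]$. So the states in question lie in a fixed set $\mathcal K$ which is compact in trace norm and has bounded energy for all these $\hbar$. By \eqref{survive} and Lemma \ref{lemfaith}, there is $t\in(0,1]$ such that $S_t\rho$ is faithful for all $\rho\in\mathcal K$. Two faithful states have distance less than $2$.

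The claim follows by compactness once $S_t\rho$ is known to be continuous in $\hbar$. By the Trotter-Kato theorem, $U_t$ is strongly continuous in $\hbar$. Thus the family $(\psi_j)_{j\ge0}$ in \eqref{dyson} is pointwise continuous in $\hbar$. Its $L^2$-norm with respect to $j$ and all parameters equals $\|\psi\|$ for every $\hbar$. It is therefore continuous in this norm as well, which gives the continuity of $S_t\rho$.
\end{proof}

\section{Regularization by two collisions}\label{ssmall}

\subsection{Preliminaries}
For $z\in\R^6$, let $\varphi_z$ be the standard coherent state and $\tau_z$ the phase space translation of operators. For an operator $\sigma\ge0$ and for $g\in L^1(\R^6)$ we set
$$\mu_\sigma(z)=(2\pi\hbar)^{-3}\jb{\varphi_z,\sigma\varphi_z},\qquad J(g)=\int g(z)\pr{\varphi_z}\,\D z.$$
We identify the Husimi function $\mu_\sigma$ with a measure, whose mass is $\tr\sigma$. Recall that $J(\mu_\sigma)$ is the average of $\tau_z\sigma$ over a Gaussian of variance $\hbar$, and that
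$$\tr(\Op(u)\sigma)=\int u\,\mu_\sigma+O(\hbar)\tr\sigma$$
if $u$ is bounded together with its derivatives. By (H2), also $\int h\,\mu_\sigma\le C\tr(\Lambda\sigma)$.

Let $Z_t=(X_t,\Xi_t)$ be the Hamiltonian flow of $h$, and $\{h,u\}=\xi\cdot\nabla_xu-\nabla V\cdot\nabla_\xi u$. We need the following form of Egorov's theorem.

\begin{lemma}\label{lemegorov}
For $0\le t\le1$ and $u$ in a bounded subset of $C_0^\infty(\R^6)$,
\begin{gather*}
\big\|\Lambda^{1/2}\big(U_t\Op(u\circ Z_t)-\Op(u)U_t\big)\big\|\le C\hbar,\\
\big\|U_t^*\Op(u)U_t-\Op(u_t)\big\|\le C\hbar,\qquad u_t=\E^{-\int_0^t\nu(\Xi_r)\D r}\,u\circ Z_t.
\end{gather*}
\end{lemma}

\begin{proof}
Differentiate $U_{t-s}\Op(u\circ Z_{t-s})U_s$ and $U_{t-s}^*\Op(u_s)U_{t-s}$ in $s$, using $\partial_su_s=\{h,u_s\}-\nu u_s$. The leading symbols cancel, and the remaining ones are $O(\hbar)$ in $\Sch$. Finally, $\|\Lambda^{1/2}U_t\Lambda^{-1/2}\|\le C$ by \eqref{survive}.
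\end{proof}

For $f\in C_0^\infty(\R^3\setminus\{0\})$ with $0\le f\le1$, we put $\ell_f=f(q)\ell$ and $G_f\sigma=\int f^2A_q\sigma A_q^*\,\D q$. This map commutes with spatial translations, and its norm on the trace class is at most $C_f=\gamma\int f^2|q|^{-1}\D q$. Singling out the first two jumps in \eqref{dyson} gives, for $\rho\ge0$,
\begin{equation}\label{minor}
S_T\rho\ge\iint_{t,s\ge0,\ t+s\le T}S_{T-t-s}\,G_f\,\U_s\,G_f\,\U_t\rho\;\D t\,\D s.
\end{equation}
The interpretation of $G_f$ as a position measurement rests on the operators
$$M_y=(2\pi\hbar)^{-3/2}\int\E^{\I q\cdot(x-y)/\hbar}\,\ell_f(p,q)\,\D q,\qquad y\in\R^3.$$
Plancherel's formula, an integration by parts in $q$, and $|\nabla_q\ell_f|\le C\jb\xi$ yield
\begin{equation}\label{meas}
G_f\sigma=\int M_y\sigma M_y^*\,\D y,\qquad\int\|(x-y)M_y\psi\|^2\,\D y\le C\hbar^2\|\jb p\psi\|^2.
\end{equation}

\begin{lemma}\label{lemcomm}
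For $\sigma\ge0$ and bounded Lipschitz functions $F:\R^3\to\mathbb C$,
$$\|[F(x),G_f\sigma]\|_1+\|G_f[F(x),\sigma]\|_1\le C\hbar\operatorname{Lip}(F)\tr(\Lambda\sigma).$$
\end{lemma}

\begin{proof}
The first commutator equals $\int[F(x)-F(y),M_y\sigma M_y^*]\,\D y$. It is estimated by \eqref{meas} and the Cauchy-Schwarz inequality. The two expressions differ by terms containing $[F(x),\ell(p,q)]$. Now $\ell(p,q)$ is a Gaussian function of $\hat q\cdot p$, hence a superposition of the translations by $\hbar r\hat q$ with a weight that is Gaussian in $r$. Thus $\|[F(x),\ell(p,q)]\|\le C\hbar\operatorname{Lip}(F)$ on $\supp f$.
\end{proof}

\subsection{The regularization estimate}
Given $R\ge1$, let $s_0\in(0,1/4]$ be small and
$$\Omega=\{(x,\xi):|x|<R,\ |\xi|<R/s_0\}.$$
Trajectories starting in $\Omega$ remain in $\{|x|<4R\}$ up to time $2s_0$. So on $\Omega$, for $s\in[s_0,2s_0]$,
\begin{equation}\label{twist}
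X_s=x+s\xi+O(s^2),\qquad\Xi_s=\xi+O(s),\qquad\partial_\xi X_s=s\,(\mathrm{Id}+O(s^2)),
\end{equation}
with constants depending only on $R$. We always take $s_0$ so small that, as a consequence, $\Gamma_s(x,\xi)=(X_s(x,\xi),x)$ is a diffeomorphism from $\Omega$ onto its image. We also assume $\supp f\subset\{|q|\le R/(4s_0)\}$. The classical counterpart of the dual of $G_f\U_sG_f$ is
$$P_su(x,\xi)=\iint\ell_f(\xi,q)^2\,\E^{-\int_0^s\nu(\Xi_r)\D r}\,\ell_f(\Xi_s,q')^2\,u(X_s,\Xi_s+q')\,\D q\,\D q',$$
where the trajectory starts at $(x,\xi+q)$.

\begin{proposition}\label{propreg}
Fix $R,s_0,f$ as above, and $E>0$. For $s\in[s_0,2s_0]$ and $\sigma\ge0$ with $\tr\sigma\le1$, $\tr(\Lambda\sigma)\le E$, there is $g\ge0$ with $\int g\le C$ such that
\begin{itemize}
\item[(i)] $\|G_f\U_sG_f\sigma-J(g)\|_1\le3C_f^2\,\mu_\sigma(\R^6\setminus\frac14\Omega)^{1/2}+C\sqrt\hbar$;
\item[(ii)] $\|g(\cdot-z)-g\|_{L^1}\le C|z|$ for all $z\in\R^6$;
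\item[(iii)] $\int ug\ge\int_{\Omega/4}(P_su)\,\mu_\sigma-C\hbar$, uniformly for $u\ge0$ in bounded subsets of $C_0^\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Cutoff.} Choose $\chi\in C_0^\infty(\Omega;[0,1])$ with $\chi=1$ on $\frac12\Omega$, and set
$$\hat\chi=\Op(\chi),\qquad\sigma'=U_s\hat\chi\,(G_f\sigma)\,\hat\chi U_s^*,\qquad\varrho=G_f\sigma',\qquad g=\mu_\varrho.$$
By \eqref{jump}, $G_f^*((1-\hat\chi)^2)=\Op(v)+O(\hbar)$ with $v=\int\ell_f^2\,(1-\chi(x,\xi+q))^2\D q$. Here $0\le v\le C_f$, and $v=0$ on $\frac14\Omega$. Since $\|\hat\chi\|\le1+O(\hbar)$, the Cauchy-Schwarz inequality bounds $\|G_f\U_sG_f\sigma-\varrho\|_1$ by the right hand side of (i).

Next we compute $\tr(\Op(u)\varrho)$ by \eqref{jump} and Lemma \ref{lemegorov}. Up to $O(\hbar)$ we obtain $\int(P_su)\mu_\sigma$, with an additional factor $\chi(x,\xi+q)^2$ in the definition of $P_s$. This factor is one for $(x,\xi)\in\frac14\Omega$, which proves (iii). Both (i) and (ii) will now follow from
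\begin{equation}\label{transl}
\|\tau_z\varrho-\varrho\|_1\le C|z|.
\end{equation}
For translations in momentum this is Lemma \ref{lemcomm} with $F=\E^{\I\eta\cdot x/\hbar}$, because $\tr(\Lambda\sigma')\le C$. For spatial translations it suffices, by covariance of $G_f$, to prove $\|G_f[p_j,\sigma']\|_1\le C\hbar\tr(\Lambda\sigma)$. By linearity we take $\sigma=\pr\psi$. Then
$$\sigma'=\int\pr{\psi_y}\,\D y,\qquad\psi_y=U_s\hat\chi M_y\psi,\qquad\int\|\Lambda^{1/2}\psi_y\|^2\,\D y\le C\|\psi\|^2.$$

\emph{Step 2: On $\psi_y$ the momentum is a function of the position.} Since $\Gamma_s$ is a diffeomorphism, there is a real $F\in C_0^\infty(\R^6)$, bounded uniformly in $s$, such that $(\Xi_s)_j=F(X_s,x)$ on $\supp\chi$. By Taylor's formula,
$$\big((\Xi_s)_j-F(X_s,y)\big)\chi=\big(F(X_s,x)-F(X_s,y)\big)\chi=e_y\cdot(x-y),$$
where $e_y(x,\xi)$ stays in a bounded subset of $C_0^\infty$ as $y$ ranges over $\R^3$. We use the first estimate of Lemma \ref{lemegorov} to move $\hat\chi$ to the left of $U_s$, multiply by $p_j-F(x,y)$, and move the product back. This gives
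$$\big(p_j-F(x,y)\big)U_s\hat\chi=U_s\Op(e_y)\cdot(x-y)+O(\hbar)$$
in operator norm, uniformly in $y$. By \eqref{meas}, the vectors $r_y=(p_j-F(x,y))\psi_y$ therefore satisfy $\int\|r_y\|^2\D y\le C\hbar^2\|\jb p\psi\|^2$. Now
$$[p_j,\sigma']=\int\big[F(x,y),\pr{\psi_y}\big]\,\D y+\int\big(|r_y\rangle\langle\psi_y|-|\psi_y\rangle\langle r_y|\big)\,\D y.$$
The second integral has trace norm at most $C\hbar\tr(\Lambda\sigma)$. By Lemma \ref{lemcomm}, so has the image of the first one under $G_f$. This proves \eqref{transl}.
\end{proof}

\subsection{A uniform Doeblin type condition}

\begin{proposition}\label{propdoeblin}
For every $E$ there is $\alpha\in(0,1)$ such that
$$\|S_4(\rho-\rho')\|_1\le2(1-\alpha)$$
for all $\hbar\in(0,1]$ and all states with $\tr(\Lambda\rho),\tr(\Lambda\rho')\le E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemlarge} we only need to treat small $\hbar$. We write $\sigma\succeq_\e\sigma'$ if $\tr(\sigma'-\sigma)_+\le\e$. This relation is preserved by channels, and the errors add up under sums and integrals. The symbol $o(1)$ refers to $\hbar\to0$, and $B_r$ is the centered ball of radius $r$ in $\R^6$.

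\emph{Step 1: Coherent states.} We claim that for every $R_1$ there are $\alpha_1>0$, independent of $\hbar$, and a state $\omega=\omega(\hbar)$ such that
\begin{equation}\label{coh}
S_2\pr{\varphi_z}\succeq_{o(1)}\alpha_1\omega\qquad\text{uniformly for }z\in B_{R_1}.
\end{equation}
Choose $R_2\ge2$ such that all trajectories starting in $B_{R_1}$ stay in $B_{R_2-1}$. Let $\sigma=\U_t\pr{\varphi_z}$ with $0\le t\le1$. The two estimates of Lemma \ref{lemegorov} give, respectively, $\mu_\sigma(\R^6\setminus B_{R_2})=o(1)$ and $\mu_\sigma(B_{R_2})\ge c$.

Take $R=24R_2$, and $f=1$ on $\{1\le|q|\le5R_2/s_0\}$. Let $B\subset\R^6$ be a unit ball with center $(x_*,0)$, where $|x_*|=R_2+2$. For $(x,\xi)\in B_{R_2}$ and $(x',\xi')\in B$ we have $1\le|x'-x|\le4R_2$. By \eqref{twist} and the contraction principle, the equations
$$X_s(x,\xi+q)=x',\qquad\Xi_s(x,\xi+q)+q'=\xi'$$
have a solution for which both $q$ and $-q'$ equal $(x'-x)/s+O(1)$. For small $s_0$ this implies $f(q)=f(q')=1$. Changing variables from $(q,q')$ to $(x',\xi')$, we obtain $P_su\ge c\int_Bu$ on $B_{R_2}$ for all $u\ge0$.

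Thus the function $g$ of Proposition \ref{propreg} satisfies $\int ug\ge c\int_Bu-C\hbar$. Let $u$ range over the translates of a mollifier of width $r$ to points of $B$, and use (ii). We find
$$\|(c\mathbf 1_B-g)_+\|_{L^1}\le Cr+C_r\hbar$$
for every $r>0$, so the left hand side is $o(1)$. By (i), $G_f\U_sG_f\sigma\succeq_{o(1)}cJ(\mathbf 1_B)$. Inserting this into \eqref{minor}, restricted to $t\in[0,1]$ and $s\in[s_0,2s_0]$, proves \eqref{coh}.

\emph{Step 2: General states.} By \eqref{survive} there are $t_0\in(0,1]$ and $R_0$, depending only on $E$, such that $\sigma=\U_t\rho$ satisfies $\mu_\sigma(B_{R_0})\ge1/4$ for $t\le t_0$. Now fix $f\ne0$ supported in $\{1\le|q|\le2\}$. Choose $R_1$ and $u\in C_0^\infty(B_{R_1};[0,1])$ such that $u=1$ at all points reached from $B_{R_0}$ by two such jumps with a flight in between. Then $P_su\ge8c_0>0$ on $B_{R_0}$ for all $s\le1$. The numbers $c_0$, $R_1$, and $\alpha_1=\alpha_1(R_1)$ depend only on $E$.

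Next we choose $R\ge8+4R_0$ so large that the first term on the right of Proposition \ref{propreg}\,(i) is at most $c_0\alpha_1/8$. This is possible because $\frac14\Omega\supset B_{R/4}$ and $\int h\,\mu_\sigma\le CE$. Finally we fix $s_0$. For small $\hbar$, (iii) gives $\int_{B_{R_1}}g\ge c_0$. By (i) and \eqref{coh},
$$S_2G_f\U_sG_f\U_t\rho\succeq_{c_0\alpha_1/4}c_0\alpha_1\omega.$$
We insert this into \eqref{minor} with $T=4$. With $\alpha'=t_0s_0c_0\alpha_1$ we get $S_4\rho\succeq_{\alpha'/4}\alpha'\omega'$ for a state $\omega'$ which does not depend on $\rho$. Hence $\|S_4\rho-\alpha'\omega'\|_1\le1-\alpha'/2$. The same holds for $\rho'$, and the claim follows.
\end{proof}

\section{Proof of the main theorems}\label{sproof}

We shall use the following case of Petz's sufficiency theorem, which holds in infinite dimensions; see \cite{Pe} and \cite[\S3]{JP}.

\begin{lemma}\label{lempetz}
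If a channel $\Phi$ fixes two faithful states $\rho$ and $\sigma$, then $\Phi^*(\sigma^{\I t}\rho^{-\I t})=\sigma^{\I t}\rho^{-\I t}$ for all $t\in\R$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\Phi\rho=\sum_jB_j\rho B_j^*$ be a Kraus representation, and let $\Phi$ be covariant along $e$. For $y\in\R e$ the channel fixes both $\rG$ and $T_y\rG T_y^*$. By Lemma \ref{lempetz}, $\Phi^*$ fixes the unitary operators
$$u=u_{t,y}=T_y\E^{-\I tH}T_y^*\E^{\I tH},\qquad t\in\R.$$
Consequently,
$$\sum_j[u,B_j]^*[u,B_j]=\Phi^*(u^*u)-\Phi^*(u^*)u-u^*\Phi^*(u)+u^*u=0.$$
Thus every $B=B_j$ satisfies
\begin{equation}\label{commute}
\jb{\varphi,Bu_{t,y}\psi}=\jb{u_{t,y}^*\varphi,B\psi}\qquad\text{for all }\varphi,\psi\in L^2.
\end{equation}

To prove (i), put $P=e\cdot p$. First we note that $\jb{\varphi,P\psi}=0$ if $\varphi$ and $\psi$ are eigenfunctions of $H$ with the same eigenvalue. Indeed, the current $\bar\varphi\nabla\psi-\psi\nabla\bar\varphi$ is then integrable and divergence free. Testing it against the gradient of $(e\cdot x)\chi(x/R)$, with a cutoff $\chi$ and $R\to\infty$, gives the claim. By the mean ergodic theorem, $\E^{-\I t(H-E)}P\psi$ therefore has time average zero whenever $H\psi=E\psi$.

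Now let $H\psi=E\psi$ and $H\varphi=E'\varphi$. Both functions lie in $H^1$, so we may differentiate \eqref{commute} at $y=0$ in the direction $e$:
$$\big\langle\varphi,B\big(1-\E^{-\I t(H-E)}\big)P\psi\big\rangle=\big\langle\big(1-\E^{-\I t(H-E')}\big)P\varphi,B\psi\big\rangle.$$
Averaging over $t$ yields $\jb{\varphi,BP\psi}=\jb{P\varphi,B\psi}$. The eigenfunctions span a dense subspace of the form domain of $H$, hence a core for $P$. So $B$ commutes with $P$, and $\Phi^*f(P)=\sum_jB_j^*B_jf(P)=f(P)$.

For (ii) we differentiate \eqref{commute} at $t=0$ instead, with $\varphi,\psi\in C_0^\infty$. This gives $\jb{\varphi,BF\psi}=\jb{F\varphi,B\psi}$ for $F=V(\cdot-y)-V$ and all $y\in\R^d$. Integrating in $y$, we get the same identity for the smooth functions $F=\vartheta*V$, where $\vartheta\in C_0^\infty$ is real with $\int\vartheta=0$. Since $C_0^\infty$ is a core for multiplication by $F$, the operator $B$ commutes with all bounded Borel functions of $F$.

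These functions $F$ separate the points of $\R^d$. Otherwise $V(\cdot-z)-V$ would equal a constant $c_0$ for some $z\ne0$, and $T_z\E^{-\beta H}T_z^*=\E^{-\beta c_0}\E^{-\beta H}$. Taking traces gives $c_0=0$. Then $T_z$ preserves the finite-dimensional eigenspaces of $H$, which is impossible because $T_z$ has no eigenvectors.

By continuity, countably many of the $F$ already separate points, so they generate the Borel $\sigma$-algebra. Hence $B$ commutes with all multiplication operators, and is itself one. By (i) it also commutes with all translations, so it is a scalar. As this holds for every Kraus operator, $\Phi=\mathrm{id}$. The last assertion follows by taking $\Phi=\E^{tD}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1: Iteration.} Let $\Pi=\mathbf 1(\Lambda\le\lambda)$ with $\lambda\ge\lambda_0$, where $\lambda_0$ bounds the lowest eigenvalue of $\Lambda$ for all $\hbar\le1$. Let $\rho,\rho'$ be states supported in the range of $\Pi$. By \eqref{mom} with $n=2$, there is $s\le\lambda^2$ with $\tr(\Lambda S_s(\rho+\rho'))\le4C_2$. We apply Proposition \ref{propdoeblin} with $E=4C_2$. Using the Jordan decomposition, we obtain
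$$\|S_{5\lambda^2}\delta\|_1\le(1-\alpha)\|\delta\|_1\qquad\text{if }\delta=\delta^*=\Pi\delta\Pi,\quad\tr\delta=0.$$

Now let $\delta=\sigma-\sigma'$ with $\sigma,\sigma'\ge0$ and $\tr\sigma=\tr\sigma'\le1$, and put $N_n(t)=\sup_{s\le t}\tr(\Lambda^nS_s(\sigma+\sigma'))$. By the Cauchy-Schwarz inequality, $\|\delta-\Pi\delta\Pi\|_1\le C(N_n(0)\lambda^{-n})^{1/2}$. The trace of $\Pi\delta\Pi$ obeys the same bound, and we remove it by subtracting a multiple of the ground state. Hence
$$\|S_{5\lambda^2}\delta\|_1\le(1-\alpha)\|\delta\|_1+C\big(N_n(0)\lambda^{-n}\big)^{1/2}.$$
Iterating this inequality gives
\begin{equation}\label{iter}
\|S_t\delta\|_1\le2(1-\alpha)^{\lfloor t/(5\lambda^2)\rfloor}+C\big(N_n(t)\lambda^{-n}\big)^{1/2}.
\end{equation}
For large $t$ we choose $\lambda=t^{1/4}$. Together with \eqref{mom} this yields
\begin{equation}\label{poly}
\|S_t\delta\|_1\le C_n\big(1+N_n(0)\big)^{1/2}(1+t)^{-(n-4)/8}.
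\end{equation}

\emph{Step 2: The steady state and assertion {\rm(i)}.} Let $\rho$ be the ground state of $H$. By \eqref{poly} with $n=20$ and $\delta=S_1\rho-\rho$, the sequence $S_j\rho$ converges to a state $\rho_\infty$. Taking $\delta=S_s\rho-\rho$ shows $S_s\rho_\infty=\rho_\infty$. Dividing \eqref{mom} by $t$ and letting $t\to\infty$ bounds all moments of $\rho_\infty$. Now (i) follows from \eqref{poly}. By density all states converge to $\rho_\infty$, which gives uniqueness. Faithfulness follows from Lemma \ref{lemfaith}.

\emph{Step 3: Assertion {\rm(ii)}.} For self-adjoint $\delta$ let $\|\delta\|_\Lambda=\|\Lambda^{1/2}\delta\Lambda^{1/2}\|_1$. For $Y\ge1$, the Jordan decomposition of $Y\delta Y$ gives $\delta=\sigma-\sigma'$ with $\sigma,\sigma'\ge0$ and $\tr(Y^2(\sigma+\sigma'))=\|Y\delta Y\|_1$. We take $Y=(1+\E^{-ct}\Lambda)^{1/2}$, so that $0\le Y-1\le\E^{-ct/2}\Lambda^{1/2}$. Proposition \ref{propmom} then implies
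\begin{equation}\label{LY}
\|S_t\delta\|_\Lambda\le C\|Y\delta Y\|_1\le C\|\delta\|_1+C\E^{-ct/2}\|\delta\|_\Lambda.
\end{equation}
Next take $Y=\Lambda^{1/2}$, $\tr\delta=0$, and $\|\delta\|_\Lambda=1$. Then $N_1(t)\le C$, and \eqref{iter} gives $\|S_t\delta\|_1\le C(1+t)^{-1/8}$. Applying \eqref{LY} to $S_t\delta$, we get $\|S_{2t}\delta\|_\Lambda\le1/2$ for a large $t$ independent of $\hbar$. Thus $S_t$ decays exponentially on traceless operators in the norm $\|\cdot\|_\Lambda$. We apply this to $\rho-\rho_\infty$ or, if $k>3$, to $S_1\rho-\rho_\infty$.

\emph{Step 4: Assertion {\rm(iii)}.} Let $\chi\in C_0^\infty(\{|x|<2\};[0,1])$ with $\chi=1$ on the unit ball, and set $A=\chi(x/R)$. The functions $R(\chi(x/R)-1)$, $R\ge1$, are bounded in $S(\jb x)$. By Lemma \ref{lemsymb}, the symbol of $R\,L^*A$ is bounded in $S(\jb\xi)$, so $L^*A\le CR^{-1}\jb p$.

Let $\rho$ be a coherent state at rest at distance $3R$ from the origin. Then $\tr(\Lambda^n\rho)\le C_nR^{kn}$. Lemma \ref{lemdynkin} for $W_1$ gives $\int_0^t\tr(\jb p^3S_s\rho)\,\D s\le C(R^k+t)$. The same lemma for $A$ and H\"older's inequality yield
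$$\tr(AS_t\rho)\le\tr(A\rho)+CR^{-1}t^{2/3}(R^k+t)^{1/3}.$$
As $R\to\infty$, we have $\tr(A\rho)\to0$ and $\tr(A\rho_\infty)\to1$. So $\|S_t\rho-\rho_\infty\|_1\ge1/2$ at $t=cR^{(3-k)/2}$ for large $R$. If $k<3$, this contradicts any bound $C\E^{-\kappa t}R^{kn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We normalize the Wigner function $w$ of an operator $\rho$ by $\tr(\Op(u)\rho)=\int uw$.

\emph{Step 1: The defect $D\rG$.} By the Feynman-Kac formula, the kernel of $\E^{-H}$ at $(x+\hbar\eta/2,x-\hbar\eta/2)$ is $(2\pi\hbar^2)^{-3/2}$ times
$$\E^{-|\eta|^2/2}\;\mathbb E\exp\Big(-\int_0^1V\big(x+\hbar\,\mathsf b_s+\hbar(s-\tfrac12)\eta\big)\,\D s\Big),$$
where $\mathsf b$ is a standard Brownian bridge. By (H2), the random exponential is at most $C_j\jb x^{-j}(1+|\eta|+\sup|\mathsf b|)^j$ for every $j$. Derivatives only produce polynomial factors. So the displayed expression is a smooth function of $\hbar\in[0,1]$ with values in $\Sch(\R^6)$. Its first derivative vanishes at $\hbar=0$. After a Fourier transform in $\eta$ and normalization, the Wigner function of $\rG$ is
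$$w=\E^{-h}\Big/\int\E^{-h}+O(\hbar^2)\qquad\text{in }\Sch.$$

By \eqref{jump}, the Wigner function of $G\rG$ is
$$\int\ell(\xi-q,q)^2\,\mathbb E\,w\big(x-\tfrac12\hbar b\mathsf N\hat q,\,\xi-q\big)\,\D q.$$
This integral maps bounded families in $\Sch$, indexed by $\hat q$, to bounded sets in $\Sch$. Indeed, $\jb\xi\le C\jb{\xi-q}\jb\zeta$ for $\zeta=\zeta(\xi-q,q)$, and $\int|q|^{-1}\jb{\xi-q}^{-4}\D q\le C$. Since $\mathbb E\mathsf N=0$, the shift in $x$ contributes $O(\hbar^2)$ in $\Sch$. The loss term in \eqref{qlbe} has Wigner function $\nu w+O(\hbar^2)$ in $\Sch$. The leading gain and loss terms cancel, because $b(2a-b)=1$ gives the detailed balance relation
$$\ell(\xi,q)^2\E^{-|\xi|^2/2}=\ell(\xi+q,-q)^2\E^{-|\xi+q|^2/2}.$$
Hence $D\rG=\hbar^2\varrho$, where $\tr\varrho=0$ and the Wigner function $r$ of $\varrho$ is bounded in $\Sch$.

\emph{Step 2: Upper bound.} The Wigner function of $\Lambda^{10}\varrho\Lambda^{10}$ is also bounded in $\Sch$. By the estimate $\|\Op(v)\|_1\le C\hbar^{-3}\sum_{|\alpha|\le7}\|\partial^\alpha v\|_{L^1}$ of \cite[Chapter 9]{DS}, its trace norm is bounded. We decompose $\varrho$ as in Step 3 above, with $Y=\Lambda^{10}$, and get $\|S_t\varrho\|_1\le C(1+t)^{-2}$ from \eqref{poly}. The eigenfunction expansion of $\rG$ converges in the graph norm of the generator, and $L\rG=D\rG$. Therefore
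$$\rho_\infty-\rG=\hbar^2\int_0^\infty S_t\varrho\,\D t,$$
which has trace norm at most $C\hbar^2$.

\emph{Step 3: Lower bound.} We compute
$$D^*|x|^2=-\frac12\int\big[\ell(p,q),[\ell(p,q),|x|^2]\big]\,\D q=\hbar^2\int|\nabla_\xi\ell(p,q)|^2\,\D q\ge c\hbar^2.$$
For the last inequality, use $|\nabla_\xi\ell|=b|\zeta|\ell/2$ and keep only the directions with $\xi\cdot\hat q\le0$. (This position diffusion is well known, cf.\ \cite{VH,ZBS}.) It follows that $\int|x|^2r\ge c$. Since $r$ is bounded in $\Sch$, there is a fixed real $u\in C_0^\infty$ with $\int ur\ge c/2$.

Put $A=\Op(u)$. Then $\pm A\le C\jb p^{-4}$, and
$$G^*\jb p^{-4}\le\gamma\int|q|^{-1}\jb{p+q}^{-4}\,\D q\le C.$$
The other terms of $L^*A$ are bounded by the Weyl calculus, so $\|L^*A\|\le C$. Lemma \ref{lemdynkin} with $W=\|A\|\pm A$ gives $\tr(AS_t\rho)-\tr(A\rho)=\int_0^t\tr((L^*A)S_s\rho)\,\D s$, and this extends to all states by density. In particular $\tr((L^*A)\rho_\infty)=0$. We conclude that
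\begin{equation*}
\frac c2\,\hbar^2\le\tr(A\,D\rG)=\tr\big((L^*A)(\rG-\rho_\infty)\big)\le C\|\rG-\rho_\infty\|_1.\qedhere
\end{equation*}
\end{proof}

\appendix

\section{Proofs of Lemma \ref{lemsymb} and Proposition \ref{proplyap}}\label{sapp}

We write $s=|q|$, so that $\ell^2\,\D q=\gamma\,s\,\E^{-\zeta^2/2}\,\D s\,\D\hat q$.

\begin{proof}[Proof of Lemma \ref{lemsymb}]
The functions $F_i(t)=\int_0^\infty s^{1+i}\E^{-(as+t)^2/2}\,\D s$ satisfy $|F_i^{(l)}(t)|\le C\jb t^{1+i-l}$ for all $l$. For smooth $g$ on the sphere we claim that
\begin{equation}\label{sphere}
\int_{\mathbb S^2}F_i(b\,\xi\cdot\hat q)\,g(\hat q)\,\D\hat q\in S(\jb\xi^{1+i}),
\end{equation}
with seminorms controlled by those of $g$. Indeed, $\xi\cdot\nabla_\xi$ replaces $F_i$ by $tF_i'$, which obeys the same bounds. An infinitesimal rotation of $\xi$ can be moved onto $g$. Iterating these two operations proves \eqref{sphere}, and with it the first assertion.

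By Taylor's formula, $\mathbb E\,v(x+\frac12\hbar b\mathsf N\hat q)=v(x)+\hbar^2\tilde v(x,\hat q)$, where $\tilde v$ and all its derivatives in $\hat q$ are bounded in $S(\jb x^{j-2})$. We insert this into \eqref{jump}, expand $(\xi+s\hat q)^\alpha$, and use \eqref{sphere}. This gives the stated remainder for $G^*\Op(u)$. For the loss term it follows from the composition formula, since the first order terms cancel in an anticommutator. Both remainders vanish for constant $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplyap}]
Fix $n$, on which all constants may depend. For a small $\e>0$ we define
$$\phi(x)=\jb x^{(k-3)/2}x,\qquad w=h+\e\,\phi\cdot\xi,\qquad M=\jb\xi+\jb x^{(k-1)/2}.$$
Then $|\phi|\le M$ and $M^2\le Ch$, so $w$ is comparable to $h$. Since $k>1$, the weight $M$ tends to infinity with $|x|+|\xi|$.

\emph{Step 1: Quantum corrections.} We claim that, for some $\delta>0$,
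$$L^*\Op(w^n)=\Op(v+r),\qquad v=\{h,w^n\}+Qw^n,\qquad r\in S(h^{n-1}M^{3-\delta}).$$
As $w^n$ is a polynomial in $\xi$, the Hamiltonian contributes to $r$ finitely many multiples of $\partial^\alpha V\,\partial_\xi^\alpha w^n$ with $|\alpha|\ge3$. Since $\partial_\xi^\alpha w^n\in S(h^{n-|\alpha|/2})$, they lie in $S(h^{n-1}\jb x^{k/2-3})$.

Every monomial of $w^n$ which depends on $x$ contains a factor $V$ or $\phi\cdot\xi$. By Lemma \ref{lemsymb}, the contribution of $D^*$ thus lies in
$$S\Big(h^{n-1}\big(\jb\xi\jb x^{k-2}+\jb\xi^2\jb x^{(k-5)/2}\big)\Big).$$
The claim follows from $\jb\xi\le M$ and $\jb x\le M^{2/(k-1)}$.

\emph{Step 2: The class of $v$.} We have
$$\{h,w^n\}=n\e\,w^{n-1}\big(\xi\cdot(\nabla\phi)\xi-\phi\cdot\nabla V\big).$$
Here $\xi\cdot(\nabla\phi)\xi\in S(M^{3-\delta})$ after decreasing $\delta$. Moreover, $\phi\cdot\nabla V\in S(M^3)$ and $\phi\cdot\nabla V\ge c\jb x^{3(k-1)/2}-C$. The increment of $w$ in a collision is $\Delta=(\xi+\e\phi)\cdot q+|q|^2/2$, and
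$$Qw^n=\sum_{j=1}^n\binom nj w^{n-j}\int\Delta^j\ell^2\,\D q.$$
By Lemma \ref{lemsymb}, the $j$-th integral lies in $S(M^{2j+1})$. Hence $v\in S(h^{n-1}M^3)$.

\emph{Step 3: The sign of $v$.} Substituting $\xi\cdot\hat q=(\zeta-as)/b$ gives
$$\Delta=-\frac{s^2}{2m}+\frac{s\zeta}{b}+\e s\,\phi\cdot\hat q\le-\frac{s^2}{4m}+C\big(\zeta^2+\e^2|\phi|^2\big).$$
In particular $0<w+\Delta\le C\jb\zeta^2w$. Distinguishing the two signs of $\Delta$, we find
\begin{align*}
(w+\Delta)^n-w^n&\le w^{n-1}\Delta+n(w+\Delta_+)^{n-1}\Delta_+\\
&\le w^{n-1}\Big(-\frac{s^2}{4m}+C\jb\zeta^{2n}\big(1+\e^2|\phi|^2\big)\Big).
\end{align*}
Now $\int\jb\zeta^{2n}\ell^2\,\D q\le C\jb\xi$. The directions with $\xi\cdot\hat q\le-|\xi|/2$ give $\int s^2\ell^2\,\D q\ge c\jb\xi^3$. By Young's inequality,
$$Qw^n\le w^{n-1}\big(-c\jb\xi^3+C+C\e^3|\phi|^3\big),$$
with $c$ and $C$ independent of $\e$. For small $\e$ the last term is absorbed by $-n\e\,\phi\cdot\nabla V$. We fix such an $\e$. Then $v+r\le-c\,h^{n-1}M^3$ outside a compact set which does not depend on $\hbar$.

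\emph{Step 4: Conclusion.} Let $W_n=\Op(w^n)+C$ with $C$ large. The symbol of $\Lambda^j$ equals $h^j$ modulo $S(h^j\jb x^{-1}\jb\xi^{-1})$. So \eqref{garding} gives the bounds on $W_n$ and $L^*W_n$.

For $0\le\theta\le3(k-1)/(2k)$ we have $M^3\ge c(\jb\xi^3+h^\theta)$, and \eqref{garding} yields
$$L^*W_1\le C-c\jb p^3-c\Op(h^\theta).$$
This settles the cases $k\le3$. If $k>3$, we choose a rational $\theta=j/l>1$ in this range. The elliptic operator $Y=\Op(h^\theta)+C\ge1$ is essentially self-adjoint on $\Sch$, together with its powers. By \eqref{garding}, $Y^l\ge c\Lambda^j$. Since $t\mapsto t^{1/l}$ is operator monotone, $Y\ge c\Lambda^\theta$, which completes the proof.
\end{proof}

\end{document}
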